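\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dd{\partial}
\def\ep{\epsilon}
\def\C{\mathbb{C}}
\def\ty{\tilde y}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}:\ }
\newcommand{\pf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Completeness of the Riccati method for the nonlinear Schr\"odinger equation, and transcendence of its vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions in closed form are classified for the real profile equations of the cubic nonlinear Schr\"odinger equation, on a line and on a plane, with arbitrary analytic potential, coupling and source. A closed form may be built from solutions of first order equations, linear equations, and any system with the Painlev\'e property. Outside the elliptic and Painlev\'e II cases, every such solution is either algebraic in the coefficients and their derivatives, or solves one explicit Riccati equation. It follows that the Gross--Pitaevskii vortices of all charges and the Townes soliton have no closed form. Their profiles and first derivatives are also shown to be algebraically independent over the closed form functions.
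\end{abstract}

\section{Introduction}

The nonlinear Schr\"odinger equation (NLSE) governs light in Kerr media \cite{townes} and the order parameter of a dilute superfluid \cite{ps}. With constant coefficients on a line it is integrable \cite{zs}. In a trap, or on a plane, exact solutions have been obtained by similarity maps onto the elliptic or the Painlev\'e II equation \cite{bb,wu,toikka}, and by fitting the potential to a chosen profile \cite{ms}. Vyas, Gupta, Kumar and Panigrahi \cite{vgkp} obtained solitons and vortices from a Riccati equation, and asked whether their method extends to equations with a source. All these works give sufficient conditions for solvability. The Painlev\'e test \cite{ince} gives necessary conditions for the general solution to be single valued, and related methods find the meromorphic solutions of certain equations \cite{hw,cnw}. This does not decide whether one particular, possibly multivalued, solution can be written in known functions. Questions of that kind were settled by differential algebra for Painlev\'e I and II \cite{nish1,uw} and for some other families \cite{cw,fjmn}. The algebraic relations between generic Painlev\'e II transcendents were recently classified by Eagles and Nagloo \cite{en}.

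In this paper we extend the Riccati method to sources, and prove that it then misses nothing except algebraic solutions and the elliptic and Painlev\'e II cases (Theorem 1). The coefficients are arbitrary, and the permitted closed forms include the Painlev\'e transcendents themselves. We deduce that, for constant coupling and any polynomial trap, no bounded vortex has a closed form (Theorem 2). We then show that solutions of source-free equations failing the Painlev\'e test obey no algebraic relations other than the obvious ones (Theorem 3). To our knowledge these three results are new.

\section{NLSE on a line}

Consider the NLSE with a real analytic potential $V$ and source $h$, both moving with speed $c$:
\be\label{nlse}
i\psi_t+\psi_{xx}-2|\psi|^2\psi+\big(\mu-V(s)\big)\psi=h(s),\qquad s=x-ct .
\ee
Attractive and variable couplings are included in Section 3. As in \cite{vgkp}, take $\psi=y(s)+ib$ with $y$ real and $b$ a real constant. With $q=V-\mu+2b^2$, the real part of (\ref{nlse}) is
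\be\label{main}
y''=2y^3+q\,y+h .
\ee
The imaginary part is $cy'=-2b(y^2+q/2)$, which is void for stationary real states, $b=c=0$.

For $\ep=\pm1$ define
\be\label{defs}
a_\ep=h-\tfrac{\ep}{2}q',\qquad u_\ep=y'-\ep\left(y^2+\tfrac q2\right),\qquad z=y^2u_\ep-\ep a_\ep y,\qquad \xi=1/y .
\ee
The subscript is dropped once the sign is fixed. Differentiation gives
\begin{align}
u'&=-2\ep yu+a,\label{ueq}\\
z'&=-\ep a'y+\ep q\,yu-\tfrac12aq+u(2yu-\ep a).\label{zeq}
\end{align}
Since $yu=\ep a+\xi z$, equation (\ref{main}) is equivalent, for $y\ne0$, to
\be\label{chart}
\begin{split}
\xi'&=X:=-\ep-\tfrac\ep2q\xi^2-\ep a\xi^3-z\xi^4,\\
z'&=Z:=-\ep a'/\xi+\tfrac12aq+\ep q\,\xi z+\xi(\ep a+\xi z)(\ep a+2\xi z).
\end{split}
\ee
These coordinates are modelled on Okamoto's for Painlev\'e II \cite{oka}, and $a_\pm'=0$ are the classical conditions of the Painlev\'e test \cite{ince}. By (\ref{ueq}), the solutions of the Riccati equation $u_\ep=0$ solve (\ref{main}) exactly when $a_\ep=0$. The Cole--Hopf map gives them as
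\be\label{ric}
y=-\ep\,\frac{\phi'}{\phi},\qquad \phi''+\frac q2\,\phi=0 .
\ee

To show that there is little else, we must say what a closed form is. From now on functions may be complex. They are meromorphic in a disc, which may be shrunk finitely many times. A \emph{differential field} is a field containing $\C$ and closed under differentiation. The derivation extends uniquely to its algebraic closure. Let $K_0$ be a differential field of functions containing the coefficients of the equation, for example the one generated by them and the independent variable. A \emph{tower} is a chain $K_0\subset K_1\subset\dots\subset K_N$ in which each field comes from the preceding field $K$ by one of two steps.
\begin{itemize}
\item[(A)] Adjoin $f$ and $f'$, where $P(f,f')=0$ for a nonzero polynomial $P$ over $K$.
\item[(B)] Adjoin a solution $w=(w_1,\dots,w_l)$ of a system
\be\label{sys}
w'=\Phi(w)/\Delta(w),\qquad G(w)=0,\qquad \Delta(w)\ne0,
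\ee
all of whose local holomorphic solutions continue meromorphically to the whole disc. Here $\Delta$ is a polynomial over $K$, and $\Phi$, $G$ are tuples of such polynomials. The constraints $G$ may be absent.
\end{itemize}
A function has a \emph{closed form} if it is algebraic over the last field of some tower. Step (A) allows integrals, exponentials and solutions of any first order algebraic equation. Step (B) allows solutions of linear equations of any order, elliptic and abelian functions, and the six Painlev\'e transcendents. Their arguments may be any functions already constructed.

The classification rests on three lemmas. The first is the Painlev\'e test in a form that will be used several times. Call a valuation $v$ on a differential field \emph{regular} if it has rational values, is zero on $\C^*$, and satisfies
\[
v(f')>-1\ \text{ whenever } v(f)=0,\qquad v(\tau'/\tau)=-1\ \text{ for some }\tau .
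\]
The model is the order of a Puiseux series in $s-s_0$. Write $O(f)$ and $o(f)$ for elements of valuation $\ge v(f)$ and $>v(f)$. Necessarily $v(\tau)\neq0$. Applying the first condition to a product $f^k\tau^{-l}$ of valuation zero gives
\be\label{log}
\frac{f'}{f}=\frac{v(f)}{v(\tau)}\,\frac{\tau'}{\tau}+o\!\left(\frac{\tau'}{\tau}\right).
\ee
Hence $v(f')=v(f)-1$ when $v(f)\ne0$, and any such $f$ can serve as $\tau$.

\head{Lemma 1}\emph{Let $v$ be regular, let $q,h$ and their derivatives have valuation $\geq0$, and let $y$ solve (\ref{main}). If $v(y)\ge0$, then $v(y')\ge0$. If $v(y)<0$, then $v(u_\ep)\ge1$ and $v(a_\ep')>0$ for some sign $\ep$.}

\pf If $v(y)\ge0$ and $v(y')<0$, then $v(y'')<0$, contrary to (\ref{main}).

Let $v(y)<0$. Then $v(y)-2=3v(y)$, so $v(y)=-1$. Taking $\tau=y$ and $f=y'$ in (\ref{log}) gives $yy''=2y'^2+o(y^4)$. Together with (\ref{main}) this gives $y'=\ep y^2+o(y^2)$ for some $\ep$. If $v(u)<1$, equations (\ref{ueq}) and (\ref{log}) give $a=\ep(2-v(u))yu+o(yu)$, so that $v(a)<0$. This is false, and so $v(u)\ge1$. Now (\ref{zeq}) reads $z'=-\ep a'y+O(1)$. Thus $v(z')\ge-1$, which forces $v(z)\ge0$. But then $v(z')>-1$, and therefore $v(a')>0$. \done

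The next lemma concerns first order reductions of any degree, with coefficients in any differential field. This is Umemura's condition (J) \cite{uw}. Series expansions were used to test that condition for other equations in \cite{fjmn}.

\head{Lemma 2}\emph{Suppose $a_+'$ and $a_-'$ are not both zero. Let $K$ be any differential field containing $q,h$, and let $y$ be a solution of (\ref{main}) in an extension of $K$. If $y$ is transcendental over $K$ and $y'$ is algebraic over $K(y)$, then $u_\ep=0$ and $a_\ep=0$ for some $\ep$.}

\pf We may take $K$ algebraically closed. Then $K(y,y')$ is the function field of a curve. At a place with local parameter $\pi$ it embeds in $K((\pi))$, and $f'=\delta f+\pi'\dd_\pi f$, where $\delta$ differentiates the coefficients.

If $\mathrm{ord}\,\pi'\ge1$, differentiation does not lower orders. Then (\ref{main}) forbids a pole of $y$, and $y'$ has no pole either. Otherwise $v=\mathrm{ord}/(1-\mathrm{ord}\,\pi')$ is regular, and Lemma 1 applies. So $y'$ has poles only at poles of $y$. At each pole of $y$ there is a sign $\ep$ for which $u_\ep$ vanishes and $v(a'_\ep)>0$. As $a_\ep'\in K$, this means $a_\ep'=0$. By hypothesis all poles of $y$ therefore have the same sign. Thus $u_\ep$ has no poles, and it has a zero because $y$ has a pole. Hence $u_\ep=0$, and (\ref{ueq}) gives $a_\ep=0$. \done

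The third lemma deals with step (B), whose order is unrestricted.

\head{Lemma 3}\emph{Suppose $a_\ep'\neq0$ for some $\ep$, and $q,h\in K$. If $K(w)$ is obtained by step (B), and a solution $y$ of (\ref{main}) is algebraic over $K(w)$, then $y,y'$ are algebraically dependent over $K$.}

\pf We first produce an open set of solutions with logarithmic singularities. Let $s_1$ be any point of the disc where $q,h$ are holomorphic and $a'(s_1)\ne0$. Use $\xi$ as the independent variable in (\ref{chart}). For $s$ near $s_1$, $\xi$ small and $|\xi z|\le1$, one has uniformly, with $O$ in its analytic sense,
\[
\frac{ds}{d\xi}=-\ep+O(\xi^2),\qquad \frac{dz}{d\xi}=\frac{a'(s)}{\xi}+O(1).
\]
Start from $s=s_1$, $\xi=\xi_1\ne0$, $|z|<1$, and let $\xi$ move to $0$ along a segment. As long as these estimates apply,
\[
|s-s_1|\le2|\xi_1|,\qquad |z|\le C\big(1+\log|\xi_1/\xi|\big),\qquad |\xi z|\le C|\xi_1| .
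\]
So for small $\xi_1$ they apply along the whole segment. Consequently
\[
s=s_*-\ep\xi+O(\xi^3),\qquad z=a'(s_*)\log\xi+O(1),\qquad a'(s_*)\ne0 ,
\]
for some $s_*$ near $s_1$. A function algebraic over the meromorphic functions of the disc has Puiseux expansions at $s_*$, and cannot grow logarithmically. Since $z$ is a polynomial in $y,y'$, we have a nonempty open set $\Omega$ of initial values at $s_1$ whose solutions are \emph{not} algebraic over the meromorphic functions of the disc.

Now suppose that the given $y,y'$ are algebraically independent over $K$. Equations (\ref{main}) and (\ref{sys}) define a derivation $D$ on the ring $K[\mathbf w,\mathbf y,\mathbf p,1/\Delta(\mathbf w)]$, where bold letters are indeterminates. The ideal of relations satisfied by $(w,y,y')$ is stable under $D$. Choose finitely many generators $P_i$, so that
\be\label{lin}
DP_i=\textstyle\sum_jN_{ij}P_j .
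\ee
Include among them the constraints $G$ and a relation $M=m(\mathbf w)\mathbf y^k+\dots\in K[\mathbf w,\mathbf y]$, of degree $k\geq1$ in $\mathbf y$, with $m(w)\ne0$. Let $S\subset K$ be the $\C$-algebra generated by $q$, $h$ and the coefficients of $\Phi,\Delta,P_i,N_{ij}$.

We use the following fact \cite[Proposition 5.23]{am}. If a domain $B$ is finitely generated over a subring $B_0$, there is a nonzero $e\in B_0$ such that every homomorphism $B_0\to\C$ which does not annihilate $e$ extends to $B$. Take for $B_0$ the polynomial ring $S[y,y']$, and $B=B_0[w,1/\Delta(w),1/m(w)]$.

Choose $s_1$ as above, such that the generators of $S$ are holomorphic at $s_1$ and $e$ remains a nonzero polynomial there. Choose initial values in $\Omega$ at which $e\ne0$. The extended homomorphism supplies initial values for $w$ with $\Delta m\ne0$ and all $P_i=0$. Let $(\hat w,\hat y)$ be the local solution with these data. By the linear system (\ref{lin}), all $P_i$ vanish identically along it. Thus $\hat w$ solves (\ref{sys}) and is meromorphic in the disc. Also $M(\hat w,\hat y)=0$ with $m(\hat w)\ne0$. This contradicts the choice of $\Omega$. \done

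Now let $a_+',a_-'$ not both vanish, and let $y$ be a closed form solution which is not algebraic over $K_0$. Let $K_j$ be the first field of its tower over which it is algebraic. Then $y$ is transcendental over $K_{j-1}$, while $y,y'$ are algebraically dependent over $K_{j-1}$. For step (A) this is because the step has transcendence degree at most one. For step (B) it is Lemma 3. Lemma 2 then gives $u_\ep=a_\ep=0$. This proves Cases II and III of the following theorem. Case I is classical.

\head{Theorem 1}\emph{Every equation (\ref{main}) falls under exactly one of the following cases.}

\head{Case I}$q''=0$ and $h'=0$

\emph{All solutions have a closed form.}

Indeed the equation is elliptic if $q'=0$, and a rescaled Painlev\'e II equation otherwise. All its solutions are meromorphic in the plane \cite{gls}, so it is itself a system of type (B). The solutions on a line in \cite{vgkp} belong here.

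\head{Case II}$h=\ep q'/2$ and $q''\ne0$

\emph{The closed form solutions are exactly the Riccati family (\ref{ric}) and the solutions algebraic over $K_0$, if any.}

This answers the question of \cite{vgkp} on sources. With $b=-\ep c/2$ the Riccati equation also solves the imaginary part of (\ref{nlse}). For example, for any $V$ and the source $h=-V'/2$,
\be
\psi=\frac{\phi'(s)}{\phi(s)}+\frac{ic}{2},\qquad \phi''=k^2\phi,\qquad k^2=\frac12\left(\mu-V-\frac{c^2}{2}\right)
\ee
solves (\ref{nlse}). Let $V$ be bounded and $c^2<2(\mu-\sup V)$, and take $\phi(s_0)=1$, $\phi'(s_0)=0$. Since $y'=k^2-y^2$, one has $|y|\le\sup|k|$. This is a grey soliton whose centre $s_0$ is arbitrary, in spite of the potential. The same mechanism is known for kinks in models with BPS preserving impurities \cite{adam}.

\head{Case III}all other $q$ and $h$

\emph{The closed form solutions are exactly those algebraic over $K_0$, if any.}

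The exception is needed, since one can prescribe $y$ and compute $q$ from it \cite{ms}. Every source-free equation with $q''\neq0$ belongs to this case.

\section{NLSE on a plane}

Consider the stationary equation with radial coefficients, analytic for $r>0$, and $g\neq0$:
\be
-\nabla^2\psi+g(r)|\psi|^2\psi+\big(V(r)-\mu\big)\psi+F(r)e^{in\theta}=0 .
\ee
For $\psi=R(r)e^{in\theta}$, with $R$ real and $n$ an integer, it becomes
\be\label{rad}
R_{rr}+\frac{d-1}{r}R_r=gR^3+WR+F,\qquad W=V-\mu+\frac{n^2}{r^2},
\ee
with $d=2$. We keep $d$ so that, with $n=0$, the line and spherical states in three dimensions are covered too. Apply the similarity map used in \cite{bb,wu,toikka},
\be
R=Ay,\qquad A=\left(\frac{2}{g\,r^{2d-2}}\right)^{1/6},\qquad \frac{d}{ds}=r^{d-1}A^2\frac{d}{dr}.
\ee
It turns (\ref{rad}) into (\ref{main}), with
\be\label{qh}
q=r^{2d-2}A^4\left(W-\frac{A_{rr}}{A}-\frac{d-1}{r}\frac{A_r}{A}\right),\qquad h=r^{2d-2}A^3F .
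\ee
Primes continue to denote $d/ds$. Let $K_0$ contain $r,g,V,F$. Since $A$ is algebraic over $K_0$, it may be adjoined to $K_0$, and the two derivations then define the same towers. So Theorem 1 classifies the closed form solutions of (\ref{rad}), for either sign of $g$. For given $g,V,n$, the Riccati method works exactly for the sources
\be
F=\pm\frac{q_r}{2r^{d-1}A}.
\ee

From now on $F=0$. The Riccati condition is then that $q$ be constant, as it is for both vortices of \cite{vgkp}. Two situations are of physical interest.

\head{Case I}a regular trap, $g\sim r^m$

Let $d=2$ and $g=r^m\hat g(r)$ with $m\ge0$ and $\hat g(0)\ne0$, and let $\hat g$ and $V$ be analytic at $r=0$. Put $k=(m+2)/6$ and measure $s$ from the origin. Then $A\sim A_0r^{-k}$ and $s\sim r^{2k}/(2kA_0^2)$, and (\ref{qh}) gives
\be
\lim_{r\to0}s^2q=\frac{n^2-k^2}{4k^2}.
\ee
If $q''=0$ this limit vanishes. Hence \emph{a closed form profile which is not algebraic over $K_0$ can exist only if $m=6|n|-2$.} In particular none exists when $g(0)\ne0$. The exponent is attained within the similarity class of \cite{wu}. For $n\ge1$,
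\[
\psi=r^{-n}\tanh(r^{2n})\,e^{in\theta},\qquad g=8n^2r^{6n-2},\qquad V-\mu=-8n^2r^{4n-2}
\]
is a smooth vortex. The vortices of \cite{vgkp} have $m=1$ and the rings of \cite{toikka} have $m=0$, and both use a potential singular at the origin. We see that, for such couplings, no other ansatz can give a non-algebraic closed form in a regular trap.

\head{Case II}a polynomial trap, $g$ constant

Here $K_0=\C(r)$, and the algebraic solutions can be excluded as well. Put $U=V-\mu$. With nonzero constants $C_d$, equation (\ref{qh}) gives
\be\label{three}
\begin{array}{lll}
d=1:& s\propto r, & q=C_1U,\\[2pt]
d=2:& s\propto r^{2/3},\quad & q=C_2\,s\,U+(9n^2-1)/(4s^2),\\[2pt]
d=3:& s\propto r^{1/3}, & q=C_3\,s^4U+2/s^2 .
\end{array}
\ee
Thus $q''\ne0$, provided $\deg V\ge2$ when $d=1$. By Theorem 1 a closed form solution $R$ is an algebraic function of $r$.

Suppose $R$ is nonconstant and bounded on $0<r<\infty$. Its Puiseux expansion at $+\infty$, put into (\ref{rad}) divided by $R$, gives $gR^2+U=O(r^{-2})$. So $U$ is bounded, hence constant. This disposes of $d=1$.

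Let $d=3$ and $U\ne0$. Then $R\to R_\infty\ne0$, and $R-R_\infty\sim Cr^{-k}$ with $C\ne0$, $k>0$. The right side of (\ref{rad}), $gR(R^2-R_\infty^2)$, is of exact order $r^{-k}$. The left side is $O(r^{-k-2})$, a contradiction.

In the remaining cases, (\ref{three}) shows that $q''$ is a nonzero multiple of $s^{-4}$. So $a_\pm'$ vanish at no complex point $r_0\ne0$. Apply Lemma 1 to the Puiseux expansion of any branch of $y$ at such a point. It shows that $y$ and $y'$ have nonnegative order. By (\ref{main}) so do all higher derivatives, and the branch is holomorphic. An algebraic function with no singularities in $\C\setminus\{0\}$ is a Laurent polynomial in some root of $r$. Being bounded on the positive axis, $R$ is constant, again a contradiction. We have proved:

\head{Theorem 2}\emph{Let $g\ne0$ be constant, $V$ a polynomial and $F=0$. Let $d=2$ with any integer $n$, or $d=3$, or $d=1$ with $\deg V\ge2$. Then no nonconstant solution of (\ref{rad}) which is bounded on $0<r<\infty$ has a closed form over $\C(r)$.}

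\medskip
This covers the Gross--Pitaevskii, or Ginzburg--Landau, vortex of every charge \cite{herve}, and the Townes soliton \cite{townes} with its excited and spinning states. It also covers the ground states and vortices in a harmonic trap and, with $d=3$, $g=-1$, $U=0$, the Lane--Emden function of index three.

\section{Relations between vortices}

One might still accept the vortex of charge one as a new special function, and hope to express the others through it. Such recursions exist in the complex sine-Gordon theory \cite{bp}. For the NLSE they do not.

\head{Theorem 3}\emph{Let $R_1,\dots,R_k$ solve, on a common interval, source-free equations (\ref{rad}), equal or different, each with $q''\ne0$. Let $K_0$ contain all their coefficients. Suppose that no $R_i$ is algebraic over $K_0$, and that the functions $g_iR_i^2$ are pairwise distinct. Then the $2k$ functions $R_i$, $dR_i/dr$ are algebraically independent over the last field $K_N$ of every tower over $K_0$.}

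\pf For $k=1$ this follows from Theorem 1 and Lemma 2. Take a counterexample with $k\ge2$ least. Let $K$ be the algebraic closure of the field generated over $K_N$ by $R_1,\dots,R_{k-2}$ and their derivatives. Put $y=R_{k-1}/A_{k-1}$ and $\ty=R_k/A_k$. Primes, and the notation (\ref{defs}), refer to the equation for $y$, and $p=y'$. By minimality $y,p$ are algebraically independent over $K$, and $\ty\notin K$. By Lemma 2 over $K(y,p)$, the field $L=K(y,p,\ty)$ is a finite extension of $K(y,p)$.

The derivations $d/ds$ of the two equations differ by a nonzero factor in $K$. Hence
\be\label{til}
\ty''+\kappa\ty'=\gamma\ty^3+\omega\ty,\qquad \kappa,\gamma,\omega\in K,\quad\gamma\ne0 .
\ee
Let $Q=\dd\ty/\dd p$, and let $\mathcal N\in K(y,p)$ be the norm of $Q$. We show that $\mathcal N=0$. Puiseux series over an algebraically closed field of characteristic zero form an algebraically closed field. So if $K(y,p)$ is embedded in such a field, $\mathcal N$ is the product of the images of $Q$ under all extensions of the embedding to $L$. The first step below adapts an argument of Nishioka \cite{nish2} and Nagloo \cite{nag}. The second uses the logarithmic term, which is absent for Painlev\'e equations.

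\smallskip\noindent\emph{Step 1: $\mathcal N$ is a polynomial.} Let $f\in K[y,p]$ be irreducible. Then $f$ does not divide $f'$. Otherwise the function field of the curve $f=0$ would contain a solution contradicting Lemma 2.

Put $\eta=y$ if $f$ involves $p$, and $\eta=p$ otherwise. Expand $K(y,p)$ in powers of $f$ with coefficients in $\overline{K(\eta)}$, and extend this in any way to $L$. Let $v$ be the order in $f$. The derivation is $\delta+\eta'\dd_\eta+f'\dd_f$, where $\delta$ acts on the coefficients, extends the derivation of $K$, and annihilates $\eta$. Since $v(\eta')\ge0$ and $v(f')=0$, the valuation is regular. It remains so when the derivation is multiplied by a nonzero element of $K$.

Apply Lemma 1 to the equation of $\ty$ in its own variable. Both its quantities $a_\pm'$ are nonzero elements of $K$, so $v(\ty)\ge0$ and $v(\ty')\ge0$. Therefore $\dd_f\ty=(\ty'-\delta\ty-\eta'\dd_\eta\ty)/f'$ has nonnegative order, and so has $Q=\eta_p\dd_\eta\ty+f_p\dd_f\ty$. Thus no $f$ divides the denominator of $\mathcal N$.

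\smallskip\noindent\emph{Step 2: $\mathcal N$ vanishes at $\xi=0$, for both signs $\ep$.} Fix $\ep$. We have $K(y,p)=K(\xi,z)$, with
\be\label{p}
p=\ep\xi^{-2}+\tfrac\ep2q+\ep a\xi+z\xi^2,\qquad \dd_p=\xi^{-2}\dd_z .
\ee
Embed $L$, in any way over $K(\xi,z)$, in the Puiseux series in $\xi$ over $\overline{K(z)}$. Let $v=v_\ep$ be the order in $\xi$. It suffices to prove $v(\dd_z\ty)\ge3$, for then $v(Q)\ge1$.

The derivation is $\delta+X\dd_\xi+Z\dd_z$, where now $\delta z=0$. With $\vartheta=a'\dd_z$, equation (\ref{chart}) gives
\be\label{rule}
(\beta\xi^m)'=-\ep\,[(m+\vartheta)\beta]\,\xi^{m-1}+O(\xi^m),\qquad \beta\in\overline{K(z)} .
\ee
The kernel of $\vartheta$ is $K$, because $a'\neq0$. Also $\vartheta$ lowers the degree of an algebraic function at $z=\infty$, so $m+\vartheta$ is injective for $m\ne0$. It follows that $v(f')=v(f)-1$ when $v(f)\ne0$, and that
\be\label{inj}
(m+\vartheta)\beta\in K,\quad m\ne0\qquad\Longrightarrow\qquad\beta\in K .
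\ee

We first examine the leading terms of $\ty$. Suppose $v(\ty)<0$. Then (\ref{til}) forces $\ty=\beta/\xi+o(1/\xi)$, with $(\vartheta-2)(\vartheta-1)\beta=\gamma\beta^3$ and $\beta\ne0$. At $z=\infty$ the left side has the leading term of $2\beta$. So $\beta=\beta_0+\beta_1$, where $\beta_0\in K$, $\gamma\beta_0^2=2$, and $\beta_1$ vanishes at $z=\infty$. If $\beta_1\ne0$, the next terms of the two sides are the leading terms of $2\beta_1$ and $6\beta_1$, which differ. Hence
\be\label{pole}
\ty=\beta_0/\xi+o(1/\xi),\qquad \beta_0\in K,\quad\gamma\beta_0^2=2 .
\ee

Suppose instead $v(\ty)\ge0$. Then (\ref{til}) forces $v(\ty')\ge0$ and $v(\ty'')\ge0$. By (\ref{rule}), a series $f$ with $v(f)\geq0$ and $v(f')\ge0$ is an element of $K$ plus $O(\xi)$. Applied to $\ty$, this gives $\ty=\beta_0+\beta_1\xi+o(\xi)$ with $\beta_0\in K$. Applied to $\ty'$, it gives $(1+\vartheta)\beta_1\in K$. Hence
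\be\label{nopole}
\ty=\beta_0+\beta_1\xi+o(\xi),\qquad\beta_0,\beta_1\in K .
\ee

Now suppose $m=v(\dd_z\ty)<3$. Write $\ty=\varphi+\beta\xi^m+o(\xi^m)$, where $\beta\notin K$ and $\varphi$ is the finite sum of the lower terms, whose coefficients lie in $K$. We have $m>-1$ under (\ref{pole}) and $m>1$ under (\ref{nopole}). The variable $z$ enters $X$ only through $z\xi^4$, and $v(\varphi)\ge-1$. So the coefficients of $\varphi'$ and $\varphi''$ at all exponents below $1$ lie in $K$. As $m-2<1$, the coefficient of $\xi^{m-2}$ in (\ref{til}) gives
\[
\big[(m-1+\vartheta)(m+\vartheta)-\chi\big]\beta\in K,
\]
where $\chi=3\gamma\beta_0^2=6$ under (\ref{pole}) and $\chi=0$ under (\ref{nopole}). In the first case the operator is $(m-3+\vartheta)(m+2+\vartheta)$, with $-1<m<3$. In the second it is $(m-1+\vartheta)(m+\vartheta)$, with $m>1$. In both cases (\ref{inj}), used twice, gives $\beta\in K$. This is a contradiction, so $v_+(\mathcal N)>0$ and $v_-(\mathcal N)>0$.

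\smallskip\noindent\emph{Step 3: $\mathcal N=0$.} Otherwise factor $\mathcal N=\mathcal N_0(y)\prod_j(p-\varphi_j)$, where $\mathcal N_0\in K[y]$ and the $\varphi_j$ are Puiseux series in $\xi$ over $K$. The term $z\xi^2$ in (\ref{p}) cannot cancel, so $v_\ep(p-\varphi_j)\le2$ for both signs. The term $\ep\xi^{-2}$ cancels for at most one sign, so $v_\ep(p-\varphi_j)\le-2$ for at least one sign. Also $v_\pm(\mathcal N_0)\le0$. Hence $v_+(\mathcal N)+v_-(\mathcal N)\le0$, contrary to Step 2.

\smallskip
Thus $Q=0$, and $\ty$ is algebraic over $K(y)$. The coefficient of $p^2$ in (\ref{til}) gives $\dd_y^2\ty=0$. Therefore $R_k=\lambda R_{k-1}+\nu$ with $\lambda,\nu\in K$ and $\lambda\ne0$. Substitute this in the equation for $R_k$, and eliminate the second derivative of $R_{k-1}$. The coefficients of $R_{k-1}^3$ and $R_{k-1}^2$ give $g_k\lambda^2=g_{k-1}$ and $\nu=0$. So $g_kR_k^2=g_{k-1}R_{k-1}^2$, contrary to hypothesis. \done

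Let $\rho_n$ be the standard vortex profile of charge $n\geq1$, for $g=\mu=1$ and $V=0$. It tends to $1$ at infinity and vanishes to order exactly $n$ at the origin \cite{herve}. Let $T$ be the Townes profile, for which $g=-1$. Theorems 2 and 3 show that
\[
T,\ \frac{dT}{dr},\ \rho_1,\ \frac{d\rho_1}{dr},\ \rho_2,\ \frac{d\rho_2}{dr},\ \dots
\]
\emph{satisfy no nontrivial polynomial relation with closed form coefficients.} In particular, no algebraic B\"acklund transformation changes the charge. The same independence holds for the functions $\rho_1(\lambda r)$ with distinct $\lambda>0$, so there is no duplication formula either.

Sources cannot be admitted freely in Theorem 3. If $y''=2y^3+qy$, then $Y=-y'/y$ satisfies $Y''=2Y^3-2qY-q'$. This is Gambier's transformation (see \cite{en}), written for general $q$.

\section{Conclusion}

We have shown that the Riccati method, extended to sources, is complete for the real profile equations of the cubic NLSE. Outside the elliptic and Painlev\'e II cases it gives every closed form solution that is not algebraic over the coefficient field. For constant coupling and polynomial traps, nonconstant bounded algebraic solutions were excluded as well. The standard vortices and the Townes soliton are therefore new transcendents, independent of the classical and Painlev\'e functions and of one another.

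For general coefficients we have not listed the algebraic solutions. Our notion of closed form concerns explicit functions of the coordinate, and says nothing about infinite series or parametric representations. General complex profiles driven by a source obey a fourth order system, and it would be interesting to know whether a similar classification holds for them.

\end{document}
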